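# A short proof of the Parker–Stroth theorem on groups which are almost of Lie type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are finite. A $p$-subgroup $Q$ of $G$ is *large* if $Q=F^*(N_G(Q))$ and $N_G(U)\le N_G(Q)$ for all $1\ne U\le Z(Q)$. The first condition says that $Q=O_p(N_G(Q))$ and $C_G(Q)\le Q$.

**Theorem** (Parker–Stroth [PS, Theorem 1.1]). *Let $H\le G$ contain a Sylow $p$-subgroup $S$ of $G$. Suppose that $H=N_G(K)$, where $K=F^*(H)$ is simple of Lie type in characteristic $p$ and of rank at least two, and that $K\not\cong \mathrm{PSL}_3(p^a)$ if $p$ is odd. Suppose that $Q\le S$ is large in $G$, and that $C_H(x)$ is soluble for some $1\neq x\in Z(S)$. Then one of the following holds.*

1. $N_G(Q)=N_H(Q)$.
2. $p=2$ *and* $F^*(G)\cong M_{11},\ M_{23},\ G_2(3)$ *or* $\mathrm P\Omega_8^+(3)$.
3. $p=3$ *and* $F^*(G)\cong \mathrm{PSU}_6(2),\ F_4(2),\ {}^2E_6(2),\ \mathrm{McL},\ \mathrm{Co}_2,\ \mathrm{Fi}_{22},\ \mathrm{Fi}_{23}$ *or the Baby Monster* $F_2$.

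As in [PS], the groups $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ count as groups of Lie type.

### Previous work and what is new

The theorem was proved in [PS]. The wider problem is treated in the memoir [PPSS], and the $\Omega_8^+(2)$ configuration is also the subject of [PS5]. I know of no shorter proof than that of [PS]. The comparison below is with that text; I have not made a line-by-line comparison with [PPSS].

What is new here is the proof. Lemma 2 shows that the stabilizer in $G$ of a suitable set of $p$-central elements of $K$ lies in $H$. This lets us study orbits of $N_G(Q)$ on $Q$ instead of analysing its subgroup structure.

| Case | In [PS] | Here |
|---|---|---|
| $\mathrm P\Omega_8^+(3)$ | nine lemmas, including a fusion analysis of $2^{1+6}_-$ | an orbit count modulo 9 |
| $\Omega_7(3)$ | the irreducible subgroups of $\mathrm{Sp}_6(3)$ | Baer–Suzuki |
| $\Omega_8^+(2)$ | fusion and the $Z^*$-theorem | a double count |
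| ${}^2F_4(2)'$ | chief factors of an auxiliary 2-local subgroup | duality of two modules |
| $\mathrm{PSL}_3(2^a)$, $\mathrm{Sp}_4(2^a)$ | transfer and an imported module lemma | Lemma 2 and a maximal intersection |
| identifying $M_{23}$ | two amalgam characterizations | a braid relation |
| $A_6$, $G_2(2)'$, $A_8$ | separate analyses and two further classification theorems | the final step for $\Omega_8^+(2)$ |

No lemma of [PS] is assumed. The list of cases, the first steps in locating $Q$, §4.1, the first half of §4.3 and the index bound in §3.4 follow ideas from [PS]. Generating subgroups by conjugates of $Q$ is a standard device in the programme of Meierfrankenfeld, Stellmacher and Stroth, and instances of it occur in [PS]. Neither the classification of finite simple groups nor a $\mathcal K$-group hypothesis is used.

### Quoted results

We use the standard parabolic structure, automorphisms and involution centralizers of groups of Lie type [GLS], and facts about small named groups [At]. To name $G$ once its local structure is known, we use the following theorems. The proof in [PS] relies on the same sources.

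**(A) Classical Involution Theorem** [As, Corollary III]. Suppose that $F^*(G)$ is simple, $z$ is an involution, and $C_G(z)$ has a subnormal subgroup $\mathrm{SL}_2(3)$ containing $z$. Then $F^*(G)$ is $M_{11}$ or is of Lie type in odd characteristic.

**(B)** [Be]. If $G$ has a strongly embedded subgroup, then the involutions in a Sylow 2-subgroup commute.

**(W)** [Wi]. There is a unique Steiner system $S(4,7,23)$. Its automorphism group is $M_{23}$, of order $23\cdot22\cdot|\mathrm{PSL}_3(4)|$.

**(R)** Let $Z\le G$ have order 3 and put $C=C_G(Z)$. Suppose that $Q=F^*(C)$ is extraspecial of exponent 3 with centre $Z$, and that $Z$ is not weakly closed in $S\in\mathrm{Syl}_3(C)$ with respect to $G$. Put $\bar C=C/Q$.

1. If $|Q|=3^5$ and $\bar C$ has a normal subgroup $Q_8\times Q_8$, then $F^*(G)\cong\mathrm{PSU}_6(2)$ or $F_4(2)$ [PS1, PS2].
2. If $|Q|=3^5$, $O_2(\bar C)\cong2^{1+4}_-$ and $\bar C/O_2(\bar C)\cong A_5$, then $G\cong \mathrm{Co}_2$ [PR].
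3. If $|Q|=3^5$, $O^{3'}(N_G(Z))/Q\cong\mathrm{SL}_2(5)$, and $S$ has an elementary abelian subgroup $E$ of order $3^4$ with $O^{3'}(N_G(E))/E\cong A_6$, then $F^*(G)\cong\mathrm{McL}$ [PS3].
4. If $|Q|=3^7$ and $O_2(\bar C)$ acts on $Q/Z$ as a subgroup of $Q_8^3$ of order $2^7$ or $2^9$ containing $Z(Q_8^3)$, then $F^*(G)\cong\mathrm{Fi}_{22}$ or ${}^2E_6(2)$ [PSS].
5. If $|Q|=3^9$, $F^*(\bar C)\cong2^{1+6}_-$, and $\bar C/F^*(\bar C)$ is $\mathrm{PSp}_4(3)$ or its parabolic subgroup $3^{1+2}{:}\mathrm{SL}_2(3)$, then $G\cong F_2$ or $\mathrm{Fi}_{23}$ [PS4].

## 2. Three general lemmas

Put $N=N_G(Q)$, $\bar N=N/Q$, $T=S\cap K$ and $B=N_K(T)$. Fix $z\in Z(S)\cap K$ of order $p$. Note that $H\le\mathrm{Aut}(K)$.

**We assume throughout that $N\not\le H$.**

**Lemma 1.**

(a) *We have $z\in Z(Q)$ and $N_G(S)\le N$, and $Q$ is the only conjugate of $Q$ in $N$.*

(b) *Each $y\in z^G$ is central in a unique conjugate $Q_y$ of $Q$, and $C_G(y)\le N_G(Q_y)$.*

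(c) *A subgroup of $N$ which centralizes all factors of an $N$-invariant series of $Q$ lies in $Q$.*

(d) $K\not\le N$.

*Proof.* If a Sylow subgroup $S_1$ contains $Q$, then $Z(S_1)\le Z(Q)$, so $N_G(S_1)\le N$. Two conjugates of $Q$ in $S_1$ are therefore normal in $N_G(S_1)$, and are equal by Burnside's lemma. This gives (a), and (b) follows.

The stabilizer of the series in (c) is normal in $N$, and is a $p$-group because $C_G(Q)\le Q$. Finally, $K\le N$ would give $[K,Q]\le O_p(K)=1$. ∎

For the Tits group, "maximal parabolic" will mean a maximal subgroup of odd index.

**Lemma 2.** *Suppose that the elements of order $p$ in $Z(Q)\cap K$ lie in $Z(T)$. Let $\mathcal Y$ be a $B$-invariant subset of $z^K$ containing $z$. Suppose that $\mathcal Y\not\subseteq Z(O_p(P))$ for each maximal parabolic $P\ge B$ of $K$; this holds if $\langle\mathcal Y\rangle$ is non-abelian. Then $N_G(\mathcal Y)\le H$.*

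*Proof.* The group $J=\langle Q_y: y\in\mathcal Y\rangle\le KQ$ is normalized by $N_G(\mathcal Y)\ge B$. Put $P_0=JB\cap K$, so that $JB=QP_0$. By Sylow's theorem and Lemma 1(a), each $Q_y$ equals $Q^g$ for some $g\in P_0$, and then $y\in Z(T)^g$.

If $P_0$ lay in a maximal parabolic $P$, this would give $\mathcal Y\subseteq Z(O_p(P))$. So $P_0=K$. Hence $K=[K,J]\le J\le H$, and $K=F^*(J)$ is normalized by $N_G(\mathcal Y)$. ∎

**Lemma 3.** *One of the following holds.*

- $p=3$ *and $K$ is* $\mathrm{PSp}_4(3)$, $\mathrm{PSL}_4(3)$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$ *or* $\mathrm P\Omega_8^+(3)$.
- $p=2$ *and $K$ is* $\mathrm{PSU}_4(2)$, $\mathrm{PSU}_5(2)$, ${}^2F_4(2)'$, $\mathrm{Sp}_4(2^a)'$, $G_2(2)'$, $\mathrm{SL}_4(2)$, $\Omega_8^+(2)$ *or* $\mathrm{PSL}_3(2^a)$.

*If $K=\mathrm{Sp}_4(2^a)$ with $a\geq 2$, then $Q$ interchanges the two maximal parabolics containing $B$.*

*Proof.* The three exceptional derived groups are listed, so set them aside. Then $Z(S)\le Z(T)$, so $C_K(Z(T))$ is soluble.

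The group $Z(T)$ is the centre of the highest root group, except in $\mathrm{Sp}_{2n}(2^a)$, $F_4(2^a)$ and $G_2(3^a)$, where it is the product of a long and a short root group [GLS, §§3.1–3.3]. A Levi factor of $N_K(Z(T))$ supplies a subgroup of $C_K(Z(T))$ of the following type.

| $K$ | Subgroup |
|---|---|
| $A_n^\pm(q)$ | $A_{n-2}^\pm(q)$ |
| $\mathrm P\Omega_n^\pm(q)$, $n\ge7$, with $n$ even or $q$ odd | $A_1(q)\,\Omega_{n-4}^\pm(q)$ |
| $C_n(q)$ | $C_{n-1}(q)$ for $q$ odd, $C_{n-2}(q)$ for $q$ even |
| $G_2(q)$ with $p\ne3$; ${}^3D_4(q)$; ${}^2F_4(q)$ | $A_1(q)$; $A_1(q^3)$; ${}^2B_2(q)$ |
| $F_4(q)$ | $C_2(q)$ |
| $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$ | $A_5^\pm(q)$ |

Solubility leaves the listed groups, together with $\mathrm{Sp}_6(2)$ and $G_2(3^a)$.

Suppose that $Z(T)$ is a product of two root groups, both normalized by $Q$. Then $Z(Q)$ meets both. The centralizers in $K$ of the resulting root elements lie in $N$ and generate $K$, contrary to Lemma 1(d). This removes the two extra cases and proves the last statement. ∎

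## 3. The case $p=3$

### 3.1 The common setting

The five groups are the orthogonal groups $\mathrm P\Omega(W\perp W')$, where $W'$ is a sum of two hyperbolic planes over $\mathbb F_3$. Here $m=\dim W\in\{1,2,3,4\}$, and $W$ has plus type if $m=4$. A *point* is a 1-dimensional subspace.

We have $Z:=Z(T)=\langle z\rangle$, and $N_K(Z)$ is the stabilizer of a totally singular 2-space. Its structure is as follows.

- $R=O_3(N_K(Z))$ is extraspecial of exponent 3. As a symplectic space, $V=R/Z$ is $U\otimes W$, where $U=\langle e_0,e_1\rangle$ is a symplectic plane.
- $O^{3'}(N_K(Z))/R$ is $L:=\mathrm{SL}(U)\otimes1$ if $m\le2$, and is $\mathrm{SL}(U)\otimes\Omega(W)$ if $m\ge3$.
- Let $\Sigma$ be the set of points $\langle u\otimes w\rangle$ with $w$ singular. The non-identity elements of $R$ above these points belong to $z^K$.

The group $\mathrm{Out}(K)$ is a 2-group unless $m=4$, when triality permutes three factors $\mathrm{SL}_2(3)$. Hence $O_3(N_H(Z))=R$. Also $Z$ is not weakly closed in $T$, even with respect to $K$.

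**Lemma 4.** $Q=R$.

*Proof.* Since $N_H(Z)\le N$, we have $Q\le R$. Suppose $Q<R$. Then $Z(Q)/Z=(Q/Z)^\perp$ is a non-zero totally isotropic submodule of $V$. It has the form $U\otimes W_0$ with $W_0$ totally singular.

As $\Omega(W)$ is irreducible for $m\ge3$, the space $W$ is a hyperbolic plane and $K=\mathrm{PSL}_4(3)$. There are then two such submodules. Their preimages are $Q$ and a second group $Y$, each with $K$-normalizer $3^3{:}\mathrm{SL}_3(3)$.

Since $\bar N\le \mathrm{GL}_3(3)$, we have $N_K(Q)\trianglelefteq N=N_K(Q)N_N(Z)$. The group $N_N(Z)$ normalizes $N_K(Z)$, hence $Y$, and hence $\langle Q_y:y\in Y^\#\rangle=N_K(Y)$. So it normalizes $\langle N_K(Q),N_K(Y)\rangle=K$. Thus $N\le H$, a contradiction. ∎

So $N=N_G(Z)$, $\bar N\le\mathrm{GSp}(V)$ and $O_3(\bar N)=1$. Put $C=C_G(Z)$, so that $\bar C=\bar N\cap\mathrm{Sp}(V)$. The opening hypotheses of (R) hold.

Call $d\in\bar N$ *quadratic* if $d\neq1$ and $(d-1)^2=0$. Then $[V,d]$ carries Wall's quadratic form $[v,d]\mapsto([v,d],v)$. Let $\Sigma_d$ be its set of singular points. Replacing $d$ by $d^{-1}$ negates the form, and $\Sigma_d^g=\Sigma_{d^g}$ for $g\in\bar N$.

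Choose notation so that $t\in L\cap\bar T$ fixes $e_0$ and sends $e_1$ to $e_1+e_0$. The form of $t$ on $e_0\otimes W$ is, up to sign, the form of $W$. So
$$\Sigma_t=\{\langle e_0\otimes w\rangle: w\text{ singular}\}.$$

**Lemma 5.** *Suppose $W$ is anisotropic. Let $E\cong3^{m+2}$ be the unipotent radical in $T$ of a singular point stabilizer of $K$. Then $O^{3'}(N_G(E))=O^{3'}(N_K(E))$, and $N_G(S)$ normalizes this group.*

*Proof.* Here $S=QE$. The group $E$ is the unique elementary abelian subgroup of its order in $S$, and is an orthogonal module for $N_K(E)$ in which $Z$ is singular. Hence $N_G(S)=N_G(E)\cap N_G(Z)$. So the Sylow 3-subgroups of $N_G(E)$ correspond to the points in the orbit $Z^{N_G(E)}$. It suffices to show that these points are all singular.

If $m=2$, the stabilizer of a non-singular point involves $\Omega_3(3)\cong A_4$. It is not 3-closed, whereas $N_G(S)$ is.

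If $m=1$, then $N_K(E)/E\cong S_4$ has orbits of lengths $4,3,6$ on points, the first being the singular points. As $\bar N\le\mathrm{GL}_2(3)$, the index $|N_G(S):S|$ divides 4. So the orbit of $Z$ has even length, 4 or 10. It is not 10, since $5\nmid|\mathrm{GL}_3(3)|$. ∎

**Lemma 6.** *$L$ is not normal in $\bar N$. In particular $m\ne1$.*

*Proof.* Suppose $L\trianglelefteq\bar N$. If $W$ has singular points, then $N$ preserves $\Sigma$, which is the union of the sets $\Sigma_d$ with $d\in L$. The elements above $\Sigma$ generate $Q$, so Lemma 2 gives $N\le H$.

Otherwise let $\hat L$ be the preimage of $L$. Then $N=\hat LN_G(S)$, and by Lemma 5 the group $N_G(S)$ normalizes $\langle\hat L,O^{3'}(N_K(E))\rangle=K$. Again $N\le H$. ∎

**Lemma 7.** *Let $m\ge3$, and let $\omega$ be the point $C_V(\bar T)\in\Sigma_t$. The stabilizer of $\omega$ in $\bar N$ is $N_{\bar N}(\bar T)$.*

*Proof.* Let $\beta$ be the simple root whose root group lies in $Q$, and $P_\beta$ the corresponding minimal parabolic. The preimage $Y$ of $\omega$ is a natural $\mathrm{SL}_2(3)$-module for $O^{3'}(P_\beta)$. So
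$$J:=\langle Q_y:y\in Y^\#\rangle=\langle Q^{P_\beta}\rangle.$$
The root groups of $T$ outside $Q$ belong to simple roots adjacent to $\beta$, and the reflection in $\beta$ moves them into $Q$. Hence $T\le J\le P_\beta$. Therefore $N_N(Y)$ normalizes $O_3(N_J(Z))=T$. The reverse inclusion is clear. ∎

### 3.2 The case $m=2$

Here $\bar S=\langle t\rangle$. The group $J=O^{3'}(\bar N)$ has $O_3(J)=1$, and $J>L$ by Lemma 6. It lies in one of the maximal subgroups of $\mathrm{Sp}_4(3)$ [At].

- **A parabolic subgroup.** Then $J$ embeds in a Levi factor, which forces $J=L$. So this does not occur.
- **$\mathrm{SL}_2(3)\wr2$.** Then $J=X\langle t\rangle$ with $X=[X,t]\le Q_8\times Q_8$, and $t$ acts non-trivially on both factors. Modulo $Z(Q_8\times Q_8)$, the group $X$ has order 4 or 16. Order 4 gives $J=L$. So $X=Q_8\times Q_8$, and (R1) applies.
- **$\mathrm{SL}_2(9).2$.** Then $A_4<J/\langle-1\rangle<A_6$. As $J$ is generated by 3-elements, $J\cong\mathrm{SL}_2(5)$.
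- **$2^{1+4}_-.A_5$.** The preimage of $A_4$ fixes a pair $\pm i$ of non-central involutions, so it lies in a group $\mathrm{SL}_2(3)\wr2$. We may thus assume that $J$ covers $A_5$. Then either $J\cong\mathrm{SL}_2(5)$, or $J=\bar C$ is the whole maximal subgroup and (R2) applies.

It remains to treat $J\cong\mathrm{SL}_2(5)$. If $K=\mathrm{PSU}_4(3)$, then $N_K(E)/E\cong A_6$, and (R3) applies by Lemma 5.

Suppose $K=\mathrm{PSL}_4(3)$. The image $x\in\bar N$ of $\mathrm{diag}(-1,-1,1,1)$ acts as $-1$ on $e_0\otimes W$ and as $1$ on $e_1\otimes W$. For $g\in N_{\bar N}(\langle t\rangle)$, the commutator $[x,g]$ centralizes $[V,t]$ and $V/[V,t]$. The elements of $\bar N$ with this property form a 3-group, which must be $\langle t\rangle$.

So $\langle t,x\rangle\cong S_3$ is normal in $N_{\bar N}(\langle t\rangle)$, and hence is a direct factor. Its centralizer in $\mathrm{GL}(V)$ is $1\otimes\mathrm{GL}(W)$. Thus $N_{\bar N}(\langle t\rangle)$ normalizes $L$, which is false in $\mathrm{SL}_2(5)$.

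### 3.3 The case $m=3$

After scaling the form, take an orthonormal basis $w_1,w_2,w_3$ of $W$. Then $\Omega(W)\cong A_4$ is generated by the even sign changes and the cyclic permutations. Put $U_i=U\otimes w_i$. Let $r_i\in\bar C$ act as $-1$ on $U_i$ and as $1$ on $U_i^\perp$.

Each $d\in\bar T\setminus\langle t\rangle$ has two Jordan blocks of size 3 on $V$, since its component on $W$ is a single block. So a 3-subgroup of $\bar N$ contains at most one conjugate of $\langle t\rangle$. Also, no isometry inverts $t$, because a non-degenerate ternary form over $\mathbb F_3$ is not isometric to its negative.

*No conjugate of $r_1$ fixes $\omega$.* Suppose $r=r_1^g$ does. By Lemma 7 it normalizes $\langle t\rangle$, so it centralizes $t$. It also centralizes $t^g$. By Sylow's theorem in $C_{\bar N}(r)$, we may choose $g$ to normalize $\langle t\rangle$. Then $r_1$ fixes a point of $\Sigma_t=\{\langle e_0\otimes(w_1\pm w_2\pm w_3)\rangle\}$, which is false.

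*We have $r_1\in O_2(\bar N)$.* Otherwise, by the Baer–Suzuki theorem, $r_1$ inverts an element $d$ of odd prime order. The self-adjoint operator $d+d^{-1}$ commutes with $r_1$, so it acts on the symplectic plane $U_1$ as a scalar $c\in\mathbb F_3$. Thus $d^2-cd+1$ annihilates $U_1+U_1d\supseteq[V,d]$. The roots of this polynomial are fourth roots of unity, so $d$ has order 3.

After conjugation, a conjugate $r$ of $r_1$ inverts some $d\in\bar T\setminus\langle t\rangle$. The operator $\delta=d-d^{-1}$ anticommutes with $r$. It induces isomorphisms between the planes $V/V\delta$, $V\delta/V\delta^2$ and $V\delta^2=C_V(d)$. If $-1$ has multiplicity $j$ as an eigenvalue of $r$ on $C_V(d)$, then $2=j+(2-j)+j$. So $j=0$, and $r$ fixes $\omega\le C_V(d)$, a contradiction.

Hence $X=O_2(\bar C)$ contains $r_1,r_2,r_3$, and any non-degenerate plane invariant under $X$ is some $U_i$. There is such a plane, since $V$ has an odd number, $81\cdot 91$, of non-degenerate planes. As $\Omega(W)$ is transitive on the $U_i$, all three are $X$-invariant, and $\bar N$ permutes them.

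It follows that $\bar C\cap\prod\mathrm{SL}(U_i)=X\langle t\rangle$ is normal in $\bar N$, and that
$$O_2(L)Z(Q_8^3)\le X\le Q_8^3.$$
Since $t$ is fixed-point-free on $Q_8^3/Z(Q_8^3)$, the order of $X$ is $2^5$, $2^7$ or $2^9$. In the first case $L=O^{3'}(X\langle t\rangle)\trianglelefteq\bar N$, contrary to Lemma 6. So (R4) applies.

### 3.4 The case $m=4$

Now $V=U\otimes U\otimes U$, with basis $e_{ijk}$, and $\Sigma$ consists of the 64 points spanned by pure tensors. Put
$$A=\mathrm{SL}(U)\otimes\Omega(W)=L_1L_2L_3,\qquad X=O_2(A)\cong2^{1+6}_-,$$
where $L_i\cong \mathrm{SL}_2(3)$ acts on the $i$th factor. Then $A=X\bar T$, where $\bar T=\langle t_1,t_2,t_3\rangle$ and $t_i\in L_i$ is the copy of $t$. Also $\omega=\langle e_{000}\rangle$. Put $V_1=\langle e_{000},e_{100},e_{010},e_{001}\rangle$.

We need three facts from linear algebra.

**(i)** *The quadratic elements of $\bar S$ are the $t_i^{\pm1}$.*

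For $d\in\bar T$, apply $(d-1)^2$ to $e_{111}$. An element of $\bar S\setminus\bar T$ permutes the three coordinate axes of $V_1/\omega$ cyclically, so it is not quadratic.

**(ii)** *A point fixed by an element $d\in A$ of order 3 is fixed by a subgroup of $A$ of order 9.*

We may take $d=t_1^at_2^bt_3^c$ with $a\neq0$, and with $c=0$ unless $abc\ne0$.

Suppose $abc\ne0$, and give $e_{ijk}$ degree $i+j+k$. The maps induced by $d-1$ from degree 3 to degree 2, and from degree 2 to degree 1, are injective; the second has determinant $\pm2abc$. So $C_V(d)\le V_1$. As $[V_1,\bar T]=\omega$, every vector of $V_1$ has a stabilizer of order at least 9 in $\bar T$.

Suppose $c=0$. Then $C_V(d)=F\otimes U$, where $F$ is a plane on which $t_2$ acts as a transvection. A tensor of rank one in $F\otimes U$ is fixed by some $t'\in L_3$ of order 3. A tensor of rank two is fixed by $t_2t'$ for some such $t'$. Together with $d$, this gives the required subgroup.

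**(iii)** *Let $D<\bar T$ have order 9 and contain no $t_i$. Then $D$ fixes $\omega$ and exactly three other points, and $t_1$ permutes these three cyclically.*

Indeed $D$ contains an element with $abc\ne0$. So $C_V(D)\le V_1$, where the claim is immediate.

**Step 1: $N_G(T)\le H$.** By (i), $N_G(T)$ permutes the three spaces $C_V(\langle t_i,t_j\rangle)$, namely $U\otimes e_0\otimes e_0$ and its two analogues. Their points lie in $\Sigma$. Let $\mathcal Y$ be the set of non-identity elements above them. For the four maximal parabolics $P\geq B$, the groups $Z(O_3(P))\cap Q$ are $Z$ and the preimages of the $[V,t_i]$. None of these contains $\mathcal Y$, so Lemma 2 applies.

By the Frattini argument, $M=N_H(Q)/Q$ equals $AN_{\bar N}(\bar T)$. It contains the stabilizer of $\omega$ by Lemma 7. So $\Sigma=\omega^M$ is a block of imprimitivity for $\bar N$ on $\omega^{\bar N}$, with stabilizer $M$. Since $V$ has 3280 points, there are at most 51 blocks.

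**Step 2: $t_i$ fixes no block other than $\Sigma$.** If $t_i$ fixes a block, it fixes one of its 64 points, say $\omega^g$. By Sylow's theorem in the stabilizer of that point, we may assume $t_i\in\bar S^g$. By (i), $\langle t_i\rangle=\langle t_j\rangle^g$ for some $j$. Hence $\omega^g\in\Sigma_{t_j}^g=\Sigma_{t_i}\subseteq\Sigma$.

**Step 3: $X$ fixes every block.** Let $\Delta\ne\Sigma$ be a block, with stabilizer $A_\Delta$ in $A$. Then $|A:A_\Delta|\le50$. If $3\nmid|A_\Delta|$, this index is 27, and so $X\le A_\Delta$.

Otherwise we may assume that a Sylow 3-subgroup $D\ne1$ of $A_\Delta$ lies in $\bar T$. It fixes a point of $\Delta$ and contains no $t_i$, so $|D|=9$ by (ii). By (iii) and Step 2, $D$ fixes exactly one point of $\Delta$.

Let $\mathcal O$ be the $A_\Delta$-orbit of that point. By (ii) and Sylow's theorem, the points of $\Delta\setminus\mathcal O$ have stabilizers of order prime to 3. Hence
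$$|\mathcal O|\equiv64\equiv1\pmod9.$$
But $|\mathcal O|$ divides $|(A_\Delta\cap X)/\langle-1\rangle|$, which divides 64. So $|\mathcal O|$ is 64 or 1. In the first case $X\le A_\Delta$.

Suppose $|\mathcal O|=1$. The $D$-module $X/\langle-1\rangle$ is the sum of the three irreducible modules $O_2(L_i)/\langle-1\rangle$, which have distinct kernels. Its submodule $(A_\Delta\cap X)/\langle-1\rangle$ is non-zero, since $|A:A_\Delta|<192$. So $A_\Delta$ contains some $O_2(L_i)$. That group fixes no point of $V$, a contradiction.

**Step 4: conclusion.** Let $M_0$ be the kernel of the action on blocks. By Step 3, $X\le O_2(M_0)\le O_2(M)$. The group $O_2(M)$ centralizes $A/X$, so it normalizes each $L_i$ and induces inner automorphisms on it. As $A$ is absolutely irreducible, $O_2(M)=X$. Therefore $X\trianglelefteq\bar N$.

Now $F^*(\bar C)=X$, and $\bar C/X$ embeds in $N_{\mathrm{Sp}(V)}(X)/X\cong\mathrm{PSp}_4(3)$ [KL, 4.6.9]. The subgroup $A/X\cong3^3$ is not normal in $\bar C/X$. Otherwise Step 1 and the Frattini argument would give $N=CN_K(Z)\le H$.

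The maximal subgroups of $\mathrm{PSp}_4(3)$ of order divisible by 27 are the parabolics $3^3{:}S_4$ and $3^{1+2}{:}\mathrm{SL}_2(3)$. The first has only one subgroup $3^3$. So if $\bar C/X$ is proper, it lies in the second and in no Borel subgroup. It then covers $\mathrm{SL}_2(3)$ and meets $3^{1+2}$ in a subgroup of order at least 9, so it is the whole parabolic. Thus (R5) applies.

This proves the theorem for $p=3$.

## 4. The case $p=2$

### 4.1 $\mathrm{PSU}_4(2)$ and $\mathrm{PSU}_5(2)$ do not occur

The group $O_2(C_H(z))$ is $2^{1+4}_+$ or $2^{1+6}_-$ respectively. It is irreducible modulo $\langle z\rangle$, so it equals $Q$. The index $|N:N_H(Q)|$ is odd.

In the first case $|\mathrm{Out}(Q)|=72$ and 9 divides $|C_K(z)|$, so the index is 1.

In the second case $\bar N\le \mathrm O_6^-(2)$, and $C_K(z)/Q\cong\mathrm{GU}_3(2)$ is maximal in $\Omega_6^-(2)$. Since $|\bar S|\le16$, we have $\Omega_6^-(2)\not\le\bar N$. Again the index is 1.

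### 4.2 ${}^2F_4(2)'$ does not occur

We use the following structure [Pa, At]. The maximal subgroup $C_K(z)$ is $J.F$, where $F$ is Frobenius of order 20 and $J$ has order $2^9$, class 3 and centre $\langle z\rangle$. The group $E=Z_2(J)=C_K(E)$ is elementary abelian of order 32 and contains $K$-conjugates of $z$ other than $z$. Commutation makes $J/E$ and $E/\langle z\rangle$ dual irreducible $F$-modules, with orbits of lengths 5 and 10 on non-zero vectors. There are involutions in $J\setminus E$, and none in $\mathrm{Aut}(K)\setminus K$.

The non-trivial normal 2-subgroups of $C_K(z)$ are thus $\langle z\rangle$, $E$ and $J$. We have $|Q:Q\cap K|\le2$, and an element of order 5 acts non-trivially on $Q$. So $Q\cap K$ is $E$ or $J$.

If it is $E$, then $C_E(Q)>\langle z\rangle$, so $E\le Z(Q)$. Then $N$ contains two distinct conjugates of $C_K(z)$, contrary to Lemma 1(d). Hence $J=\Omega_1(Q)\trianglelefteq N$.

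Some non-trivial cosets of $E$ in $J$ contain involutions. Not all do, since otherwise $J/\langle z\rangle$ would have exponent 2. So $N$ is intransitive on $(J/E)^\#$. A group has equally many orbits on a finite module and its dual, so $N$ and $F$ have the same orbits on $E/\langle z\rangle$.

Each $y\in E\setminus\langle z\rangle$ is $J$-conjugate to $yz$. Therefore $N$ preserves $z^K\cap E$. This set generates the self-centralizing group $E$, so Lemma 2 gives $N\le H$.

### 4.3 $\mathrm{Sp}_4(q)$ with $q\ge4$ does not occur

Here $T=E_1E_2$, where the $E_i$ are the elementary abelian unipotent radicals. Every involution of $T$ lies in $E_1\cup E_2$, and $Z_0=E_1\cap E_2=Z(T)=[E_1,T]$ has order $q^2$. The group $S/T$ is cyclic, and its involution centralizes a subgroup of index $q$ in $Z_0$.

By Lemma 3, $Q$ interchanges $E_1$ and $E_2$. So $S=QT$ and $T=E_1[T,Q]=E_1(Q\cap T)$. It follows that $Z_0=[E_1,Q\cap T]\le Q$.

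If $A\le Q$ is elementary abelian and $A\not\le T$, then $(A\cap T)Z_0$ is elementary abelian of order at least $q|A|/2>|A|$. So the elementary abelian subgroups of largest order in $Q$ are $Q\cap E_1$ and $Q\cap E_2$. Hence their intersection $Z_0$ is normal in $N$, and so is $C_Q(Z_0)=Q\cap T$. Lemma 1(c), applied to $Q\ge Q\cap T\ge Z_0\ge1$, gives $T\le Q$. Thus $Q=S$ and $T\trianglelefteq N$.

The involutions of $K$ are the root elements and the conjugates of $z$. The centralizer of a root element involves $\mathrm{SL}_2(q)$, so it does not embed in the 2-closed group $N$. By Lemma 1(b), $z^G\cap T=z^K\cap T$. This set is $N$-invariant and contains non-commuting elements, from $E_1\setminus Z_0$ and $E_2\setminus Z_0$. Lemma 2 gives $N\le H$.

### 4.4 $\mathrm{PSL}_3(2)$, $A_6$, $G_2(2)'$, $A_8$ and $\Omega_8^+(2)$

We exclude $\mathrm{PSL}_3(2)$ and prove the following in the other four cases.

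> (†) $N=C_G(z)$ is soluble and contains an element $\tau$ of order 3 with $\bar\tau\in O_3(\bar N)$ and $z\in[Q,\tau]\cong Q_8$.

Note that the outer automorphism groups of $Q_8$, $Q_8\circ C_4$ and $Q_8\circ Q_8$ are $\{2,3\}$-groups with normal Sylow 3-subgroups.

**$K=\mathrm{PSL}_3(2)$ or $A_6$.** The group $S$ embeds in the holomorph of $C_8$, a Sylow 2-subgroup of $\mathrm{Aut}(A_6)$. Its maximal subgroups are $D_8\times C_2$, $Q_8\circ C_4$, and dihedral, semidihedral and modular groups. Since $N\ne S$, the group $Q$ has a non-trivial automorphism of odd order. So $Q$ is $2^2$, $2^3$, $Q_8$ or $Q_8\circ C_4$.

If $Q\cong2^2$, then $|S|=8$ and $N=N_K(Q)\cong S_4$, a contradiction. If $Q\cong2^3$, then $K=A_6$, and $Q$ contains a transposition and a triple transposition of $S_6$. Their centralizers in $K$ generate $K$, contrary to Lemma 1(d). In the other two cases $S$ is not dihedral, so $K=A_6$, and (†) holds.

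**$K=G_2(2)'$.** Here $R=O_2(C_H(z))$ is $Q_8\circ C_4$ or $Q_8\circ Q_8$, and $[R,\tau]\cong Q_8$ for $\tau\in C_K(z)$ of order 3. As $\tau$ acts non-trivially on $Q$, we have $[R,\tau]\le Q\le R$. So $Q$ is one of the three groups noted above, and (†) holds.

**$K=A_8$.** Take $z=(12)(34)(56)(78)$ and $R=O_2(C_K(z))\cong Q_8\circ Q_8$. An element of order 3 in $C_K(z)$ acts non-trivially on $Q\cap K$. So $Q\cap K$ is $R$ or one of the three normal subgroups $2^3$ of $C_K(z)$.

Suppose $Q\cap K\cong2^3$. Then $C_{Q\cap K}(Q)$ has order at least 4 and is normal in $C_K(z)$, so $Q\cap K\le Z(Q)$. Two of the three subgroups are regular, and for these $N=N_K(Q)\cong\mathrm{AGL}_3(2)$. The third contains $(12)(34)$ but is not normalized by $(567)$, contrary to largeness.

So $Q\cap K=R$. If $Q>R$, then $Q/\langle z\rangle\cong2^2\wr2$ has a unique abelian subgroup of index 2. In either case $R\trianglelefteq N$. By Lemma 1(c), $\bar N$ is a section of $\mathrm{Out}(R)\cong S_3\wr2$. As $|N:N_H(Q)|$ is odd and greater than 1, the order of $N$ is divisible by 9. This gives (†).

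**$K=\Omega_8^+(2)$.** By irreducibility $Q=O_2(C_H(z))\cong2^{1+8}_+$, and $|\bar S|\le16$. The orthogonal space $V=Q/\langle z\rangle$ is the module $U\otimes U\otimes U$ for $C_K(z)/Q\cong\mathrm{SL}_2(2)^3$. The set $\Sigma$ of 27 pure tensors lifts to $K$-conjugates of $z$. By Lemma 2, the $N$-orbit $\Gamma$ containing $\Sigma$ is larger than $\Sigma$.

The group $Y=O_3(C_K(z)/Q)\cong3^3$ has the eight characters $(\pm1,\pm1,\pm1)$ on $V\otimes\mathbb F_4$. So $V=V_1\perp\dots\perp V_4$ is a sum of $Y$-invariant anisotropic planes, which $\bar T$ permutes transitively. Any three of the four corresponding characters are independent.

Define the *weight* of a vector to be its number of non-zero components. Singular vectors have even weight. The vectors of weights 1 and 3 form two $C_K(z)$-orbits, of lengths 12 and 108. A vector is fixed by a non-trivial element of $Y$ exactly when its weight is at most 2.

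The tensors $u\otimes w$ with $w\in U\otimes U$ of rank two, taken in all three positions, are 54 singular vectors. Each is fixed by a non-trivial element of $Y$. So they are all 54 vectors of weight 2.

An element $y$ above one of these is a non-singular vector in a unipotent radical $E\cong2^6$, so $C_K(y)\ge E{:}S_6$. If $y\in z^G$, this group embeds in $N$. Since $|\bar S|\le16=|S_6|_2$, the image of $E$ lies in $Q$. But $Q$ has 2-rank 5.

Hence $\Gamma$ consists of vectors of weight 4, and $|\Gamma|\in\{27,54,81\}$. Each non-zero singular vector is perpendicular to 56 non-singular vectors. As $120\nmid56|\Gamma|$, the group $N$ is not transitive on the 120 non-singular vectors. So it preserves the vectors of weight 1, and $\bar N\le S_3\wr S_4$.

Let $Y^*=O_3(S_3\wr S_4)\cong3^4$, and let $e\in\bar T$ invert $Y$. Then $e$ induces an involution on each $V_i$. So it is central modulo $Y^*$ and fixes a unique vector of weight 4, which lies in $\Sigma$.

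If $\bar N\cap Y^*=Y$, the Frattini argument gives $\bar N=C_{\bar N}(e)Y$, and then $\Gamma=\Sigma$. Therefore $Y^*\le\bar N$. An element of order 3 acting on just one $V_i$ gives (†).

**Identification.** By (†), $O^2(Q\langle\tau\rangle)\cong\mathrm{SL}_2(3)$ is subnormal in $C_G(z)$ and contains $z$.

Let $O\trianglelefteq G$ have odd order. Then $C_O(z)\le O\cap N=1$, so $z$ inverts $O$. Hence $K=[K,z]$ centralizes $O$, and $O=1$. Every minimal subnormal subgroup of $G$ therefore meets $S$ non-trivially, and so contains $K$. Thus $G_0=F^*(G)$ is simple, and $G_0>K$ since $G\ne H$.

Apply (A). The group $G_0$ is not $\mathrm{PSL}_2(r)$, for then $Q_8\cong[Q,\tau]\le G'\le G_0$. The other candidates with a soluble involution centralizer are as follows [GLS, Table 4.5.1].

| $G_0$ | 2-part of the order | Prime divisors $>3$ |
|---|---|---|
| $M_{11}$ | $2^4$ | 5, 11 |
| $\mathrm{PSL}_3(3)$ | $2^4$ | 13 |
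| $\mathrm{PSU}_3(3)$ | $2^5$ | 7 |
| $\mathrm{PSp}_4(3)$ | $2^6$ | 5 |
| $G_2(3)$ | $2^6$ | 7, 13 |
| $\mathrm{PSL}_4(3)$ | $2^7$ | 5, 13 |
| $\mathrm{PSU}_4(3)$ | $2^7$ | 5, 7 |
| $\Omega_7(3)$ | $2^9$ | 5, 7, 13 |
| $\mathrm P\Omega_8^+(3)$ | $2^{12}$ | 5, 7, 13 |

For $K=A_6$, $G_2(2)'$, $A_8$ we have $|S|\le2^5,2^6,2^7$ respectively. So $G_0$ is $M_{11}$, $G_2(3)$, $\mathrm{PSU}_4(3)$ respectively. The last is impossible, as $\mathrm{PSU}_4(3)$ has no subgroup $A_8$ [At]. For $K=\Omega_8^+(2)$ we have $|T|=2^{12}$, so $G_0\cong\mathrm P\Omega_8^+(3)$.

### 4.5 $\mathrm{PSL}_3(q)$ with $q=2^a\ge4$

Put $Z_0=Z(T)\cong\mathbb F_q$ and identify $T/Z_0$ with $\mathbb F_q^2$. The square of $(a,b)$ is $ab$, and its commutator with $(a',b')$ is $ab'+a'b$.

Let $E_1,E_2$ be the preimages of the axes. They contain all involutions of $T$, and these lie in $z^K$. The group $L_i=O^{2'}(N_K(E_i))\cong E_i{:}\mathrm{SL}_2(q)$ is transitive on $E_i^\#$.

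We may take $S\le T\langle\varphi,\gamma\rangle$, where $\varphi$ generates the field automorphisms. The graph automorphism $\gamma$ interchanges the coordinates and centralizes $Z_0$.

**Lemma 8.** *$Q$ is $E_1$ or $E_2$.*

*Proof.* Suppose not. We claim that $Z_0\le Q$ and $Q\cap T\not\le E_i$ for $i=1,2$. If $Q\le T$, this follows from $C_G(Q)\le Q$. Otherwise take $x\in Q\setminus T$ with $x^2\in T$. Then $[T/Z_0,x]$ has order $q$ and lies in neither axis, and $Z_0=[T,x,T]$.

So the involutions of $Z(Q)\cap K$ lie in $Z_0$. Lemma 2, applied to the involutions of $T$, gives $N_G(T)\le H$. We obtain a contradiction by proving $T\trianglelefteq N$.

*Step 1: $Z_0\trianglelefteq N$.* Suppose not. Then $Q\not\le T$, since otherwise $Z_0=\Omega_1(Z(Q))$. The group $Q$ interchanges $E_1$ and $E_2$ or induces a field automorphism. So either both groups $Q\cap E_i$ are larger than $Z_0$, or neither is. Thus $Z_0^\#$ is the set of involutions of $Q\cap T$ that commute with all involutions of $Q\cap T$. Hence there is some $y\in z^G\cap Q$ outside $T$.

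The involution $y$ is of graph-field, field or graph type. Accordingly $C_K(y)$ contains $\mathrm{PSU}_3(\sqrt q)$, $\mathrm{PSL}_3(\sqrt q)$ or $\mathrm{SL}_2(q)$ [GLS, §4.9]. This subgroup has trivial $O_2$, so it embeds in $\bar N$ by Lemma 1(b).

In the graph-field case, $\bar S$ is an extension of the elementary abelian group $\bar T$ by a cyclic group. A Sylow 2-subgroup of $\mathrm{PSU}_3(\sqrt q)$ is not of this form.

In the other two cases, let $D$ be the image in $K$ of $\{\mathrm{diag}(\lambda,\lambda^{-2},\lambda)\}$. It has order $(q-1)/(3,q-1)$ and centralizes $z$. So $[D,y]\le Q\cap K\le T$. But $y$ acts on $DT/T$ as the $\sqrt q$-th power map or as inversion. This forces $q=4$, and so $|S|\le2^8$.

In the field case $|\bar S|\ge8$, so $Q=[T,y]Z_0\langle y\rangle=C_T(y)\circ Z_0\langle y\rangle\cong D_8\circ D_8$. This group has no automorphism of order 7.

In the graph case $|Q|\le2^6$. The squares in $[T,y]$ fill $Z_0$, and $Z_0$ is not normal in $N$, so $\Phi(Q)>Z_0$. Thus $|Q/\Phi(Q)|\le8$, and $Q$ has no automorphism of order 5. This proves Step 1.

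*Step 2: $Q\cap T\trianglelefteq N$.* By Step 1, $C_G(Z_0)\trianglelefteq N$. So $R=C_Q(Z_0)=O_2(C_G(Z_0))$ is normalized by $N$ and by $B$. We are done if $R=Q\cap T$.

Otherwise $R=(Q\cap T)\langle x\rangle$ with $x\in T\gamma$. Then $Q\cap T$ contains the abelian group $A$ above the diagonal $\{(a,a)\}$. Both $B$-composition factors of $T/Z_0$ have order $q$, so $Q\cap T$ is $T$ or $A$.

In the first case $T/Z_0$ is the unique abelian subgroup of index 2 in $R/Z_0$. In the second case, commutation with $x$ is a map $(a,a)\mapsto a^2+ca$, which is not zero. So the $B$-invariant group $C_A(x)=A\cap Z(R)$ equals $Z_0$, and $A$ is the unique abelian subgroup of index 2 in $R$. This proves Step 2.

Now Lemma 1(c), applied to $Q\ge Q\cap T\ge Z_0\ge1$, gives $T=Q\cap T\trianglelefteq N$. ∎

Take $Q=E_1$. Then $S/T$ is a cyclic group of field automorphisms. The group $N_N(T)$ normalizes $E_2$, and hence also $\langle Q_y:y\in E_2^\#\rangle=L_2$. If $L_1\trianglelefteq N$, then $N=L_1N_N(T)$ normalizes $\langle L_1,L_2\rangle=K$. So $L_1$ is not normal in $N$.

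**Lemma 9.** *We have $q=4$ and $\bar N\cong A_7$, with $\bar L_1$ the subgroup fixing two letters.*

*Proof.* Each $t\in\bar T^\#$ has $C_Q(t)=Z_0$, and $\bar T$ acts regularly on each non-trivial coset of $Z_0$ in $Q$. The elements of $\bar N$ centralizing $Z_0$ and $Q/Z_0$ form an $\bar S$-invariant 2-group, which must be $\bar T$. So the conjugates of $\bar T$ correspond to those of $Z_0$.

As $L_1=\langle T^{L_1}\rangle$ is not normal in $N$, there are more than $q+1$ such conjugates. Choose a conjugate $Z_1=Z_0^g\ne Z_0$ with $I=Z_0\cap Z_1$ as large as possible. By counting, $I\ne1$.

Take $v\in Z_1\setminus Z_0$ and $t\in\bar T^\#$ with $[v,t]\in I$. Then $Z_1\cap Z_1^t\ge\langle I,v\rangle$, so $Z_1^t=Z_1$ by maximality. Hence $t$ normalizes $\bar T^g$.

The elementary abelian group $C_{\bar T^g}(t)$ has order at least $\sqrt q$. It normalizes $C_Q(t)=Z_0$, hence $\bar T$, and it meets $\bar T$ trivially. So it embeds in the cyclic group $S/T$. Therefore $q=4$ and $|\bar S|\le8$.

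Now $\bar N\le\mathrm{GL}_4(2)\cong A_8$. The subgroup $\bar L_1$ commutes with an element of order 3 in $A_8$, so it is an $A_5$ acting on five letters. The 3-cycles in $\bar N$ generate a product of alternating groups with disjoint supports. So $\bar N$ has a normal subgroup $A_k>\bar L_1$. Since $|\bar S|\le8$, we get $\bar N=A_6$ or $A_7$. The first is impossible because $\bar S$ normalizes $\bar L_1$. ∎

**Lemma 10.** $G\cong M_{23}$.

*Proof.* We use Witt's method of transitive extension [Wi]. Let $\bar L_1$ act on $\{1,\dots,5\}$ and $\bar T$ on $\{1,\dots,4\}$. Choose $s_1,s_2,s_3\in N$ with images
$$(12)(45),\qquad(12)(56),\qquad(12)(67).$$
Modulo $Q$ they satisfy the Coxeter relations of $S_4$.

Put $K_0=L_2\ge Q$ and $K_1=K$. The group $K$ is 2-transitive on the 21 cosets of $K_0$, and $s_1\in L_1\setminus K_0$. So $K_1=K_0\cup K_0s_1K_0$. Both $s_2$ and $s_3$ normalize $T$, and hence $K_0$. As $s_3$ commutes with $s_1$ modulo $Q$, it also normalizes $K_1$.

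For $i=1,2$ in turn, put $K_{i+1}=K_i\cup K_is_{i+1}K_i$. The braid relation gives
$$s_{i+1}K_is_{i+1}=K_{i-1}\cup K_{i-1}s_is_{i+1}s_iK_{i-1}\subseteq K_{i+1},$$
so $K_{i+1}$ is a group.

The element $s_2$ does not normalize $K_1$, since it does not normalize $K_1\cap N=L_1$. If $s_3$ normalized $K_2$, the braid relation would put $s_3$ in $N_{K_2}(K_1)=K_1$, which is false. As $K_{i-1}$ is maximal in $K_i$, we get $K_i\cap K_i^{s_{i+1}}=K_{i-1}$.

Hence $K_3$ is 4-transitive on 23 points, with two-point stabilizer $K$. The stabilizer of four points has a normal Sylow 2-subgroup conjugate to $Q$. The group $Q$ fixes seven points: a line of the projective plane and the two new points. The fixed sets of its conjugates therefore form an $S(4,7,23)$. By (W), $K_3\cong M_{23}$.

Finally, $K_3$ contains $N=\langle L_1,s_2,s_3\rangle$, and so contains $C_G(z)$ and $N_G(S)$. It has one class of involutions. If it were proper in $G$, it would be strongly embedded. This contradicts (B), because $T$ contains non-commuting involutions. ∎

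All cases of Lemma 3 have now been treated, and the theorem is proved. ∎
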